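\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\underline{s}}
\newcommand{\Sq}{\underline{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\begin{document}
\title{Digit expansions and a partition of Euclidean space into hairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bergweiler and
Eremenko that $\R^d$, $d\geq 2$, is covered by hairs which meet only at
endpoints and which, with the endpoints removed, form a set of Hausdorff
dimension~$1$. We expand the first $d-1$ coordinates of a point in a
number system that depends on the last coordinate. The points with given
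digits form a hair. These hairs are in fact pairwise disjoint.
\end{abstract}

\section{Introduction and statement of results}\label{intro}

Let $\gamma:[0,\infty)\to\R^d$ be continuous and injective, with
$\gamma(t)\to\infty$ as $t\to\infty$. The image of $\gamma$ is called a
\emph{hair} with \emph{endpoint} $\gamma(0)$. Such curves arise in the
iteration of entire functions, the basic example being due to Devaney and
Krych~\cite{DK}.

\begin{thma}
For $0<\lambda<1/e$, the Julia set of $\lambda e^z$ consists of
uncountably many disjoint hairs.
\end{thma}

McMullen~\cite{Mc} showed that this Julia set has Hausdorff dimension~$2$.
Karpi\'nska~\cite{K} discovered that the endpoints alone are responsible
for this.

\begin{thmb}
Removing the endpoints from the hairs in Theorem~A leaves a set of
Hausdorff dimension~$1$.
\end{thmb}

Bergweiler~\cite{B} obtained analogs of these results in $\R^3$.
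Schleicher~\cite{S} used maps such as $\pi\sin z$ to show that hairs with
Karpi\'nska's property can fill the whole plane, if they are allowed to
share endpoints. His result is the case $d=2$ of the following theorem of
Bergweiler and Eremenko~\cite[Theorem~1]{BE}.

\begin{thmc}
Let $d\geq 2$. Then $\R^d$ can be covered by hairs in such a way that two
distinct hairs meet at most in a common endpoint, and the hairs with their
endpoints removed form a set of Hausdorff dimension~$1$.
\end{thmc}

The proof in~\cite{BE} iterates a quasiregular analog of the sine function.
The hairs are obtained by ordering points by their speed of escape, as
in~\cite{R3S}, and applying a topological characterization of arcs. The
dimension is found by confining orbits to a thin region, estimating the
derivatives of inverse branches and applying a covering lemma from~\cite{B}.

Weaker phenomena of this kind are known to occur in the plane without
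dynamics. Kr\'al~\cite{Kr} attached pairwise disjoint arcs to almost all
points of an open set. An elementary example of Karpi\'nska, described
in~\cite[Section~4]{S1}, joins the points of a Cantor set of positive area
to $\infty$ by disjoint curves whose union has dimension~$1$. These curves
and their endpoints do not fill the plane.

Here we prove Theorem~C, in a slightly stronger form, by writing down the
hairs explicitly. None of the results above is used. We need only the
definition of the Hausdorff dimension, denoted by $\dim$, and its behavior
under countable unions and Lipschitz maps.

\begin{theorem}\label{thm}
Let $d\geq 2$. Then $\R^d$ can be partitioned into pairwise disjoint hairs
in such a way that the hairs with their endpoints removed form a set of
Hausdorff dimension~$1$.
\end{theorem}

We write the points of $\R^d$ as $(x,t)$ with $x\in\R^{d-1}$ and $t\in\R$,
and call $t$ the \emph{height}. Sums and inequalities involving vectors are
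understood coordinatewise, a number $c$ standing for $(c,\dots,c)$. Put
\[
b(t):=1+e^t\qquad\text{and}\qquad w_n(t):=\exp\left(-b(t)^n\right),
\quad n\geq 0.
\]
For a sequence $\s=(s_k)_{k\geq 0}$ of \emph{digits} $s_k\in\Z^{d-1}$ let
\[
P_n(t)=P_n(\s,t):=\sum_{k=0}^n s_k w_k(t)
\]
and
\begin{equation}\label{defH}
H(\s):=\left\{(x,t)\in\R^d:\ 0<x-P_n(t)\leq w_n(t)
\ \text{ for all } n\geq 0\right\}.
\end{equation}
Let $\Sq:=\{\s:H(\s)\neq\emptyset\}$.

\begin{proposition}\label{prop1}
For $\s\in\Sq$ there exist $\tau=\tau(\s)\in\R$ and a continuous function
$g:[\tau,\infty)\to\R^{d-1}$ such that $H(\s)=\{(g(t),t):t\geq\tau\}$.
\end{proposition}

In particular, $H(\s)$ is a hair with endpoint $E(\s):=(g(\tau),\tau)$.

\begin{proposition}\label{prop2}
Each point of $\R^d$ lies in $H(\s)$ for exactly one $\s$.
\end{proposition}

\begin{proposition}\label{prop3}
The set $X:=\bigcup_{\s\in\Sq}\left(H(\s)\setminus\{E(\s)\}\right)$
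satisfies $\dim X=1$.
\end{proposition}

Together the three propositions give Theorem~\ref{thm}. They are proved in
Sections~\ref{prelim} and~\ref{proofs}. The rule~\eqref{defH} is a version
of the quasi-greedy algorithm for expansions in non-integer bases; in
Section~\ref{bases} we explain what is borrowed from that subject and from
dynamics.

\section{Preliminaries}\label{prelim}

The weight $w_n(t)$ is non-increasing in both $n$ and $t$, and
\begin{equation}\label{limits}
w_0(t)=\frac1e,\qquad \lim_{n\to\infty}w_n(t)=0,\qquad
\lim_{t\to-\infty}w_n(t)=\frac1e .
\end{equation}
Since $b=b(t)$ is increasing and greater than~$1$,
\begin{equation}\label{ratio}
\frac{w_k}{w_n}=\exp\left(-b^n(b^{k-n}-1)\right)
\quad\text{is decreasing in $t$ for } k>n.
\end{equation}
Since $0<b'<b$ and $ye^{-y}\leq 1$ for all real $y$, we also have
\begin{equation}\label{lip}
|w_n'|\leq n\,b^n\exp(-b^n)\leq n .
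\end{equation}

\begin{lemma}\label{digits}
Let $(x,t)\in H(\s)$. Then
\[
1\leq s_n+1<\exp\left(b(t)^n\right)\quad\text{for } n\geq 1,
\]
and each coordinate of $s_n$ is positive for infinitely many~$n$.
\end{lemma}

\begin{proof}
The remainders $r_n:=x-P_n(t)$ satisfy $0<r_n\leq w_n(t)$. For $n\geq 1$ we
have $s_nw_n(t)=r_{n-1}-r_n$ and hence
\[
0<(s_n+1)w_n(t)<w_{n-1}(t)+w_n(t)\leq\frac2e<1 .
\]
As $s_n$ has integer coordinates, this is the first claim. If some
coordinate of $s_n$ vanished for all large~$n$, then the same coordinate of
$r_n$ would eventually be constant. This is impossible, since it is
positive and tends to~$0$.
\end{proof}

\section{Proof of the Propositions}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{prop1}]
By Lemma~\ref{digits} we have $s_k\geq 0$ for $k\geq 1$. Let $J$ be the set
of all $t\in\R$ such that
\begin{equation}\label{tail}
\sum_{k=n+1}^{m}s_k\frac{w_k(t)}{w_n(t)}\leq 1
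\quad\text{whenever } 0\leq n<m .
\end{equation}
For $t\in J$ the series $g(t):=\sum_{k=0}^\infty s_kw_k(t)$ converges, and
\begin{equation}\label{approx}
0<g(t)-P_n(t)\leq w_n(t)\quad\text{for all } n\geq 0,
\end{equation}
the first inequality being strict by the last claim of Lemma~\ref{digits}.
So $(g(t),t)\in H(\s)$. Conversely, let $(x,t)\in H(\s)$. Then
$P_m(t)-P_n(t)<x-P_n(t)\leq w_n(t)$, so that $t\in J$, and
$x=\lim_{n\to\infty}P_n(t)=g(t)$. Thus
\[
H(\s)=\{(g(t),t):t\in J\},
\]
and in particular $J\neq\emptyset$.

The set $J$ is closed, because the sums in~\eqref{tail} are continuous.
By~\eqref{ratio}, $t\in J$ implies $[t,\infty)\subset J$. Finally,
Lemma~\ref{digits} yields $m$ with $s_1+\dots+s_m\geq 2$. For this $m$ and
$n=0$, the sum in~\eqref{tail} tends to $s_1+\dots+s_m$ as $t\to-\infty$,
by~\eqref{limits}. So $J$ is bounded below. Hence $J=[\tau,\infty)$ for some
$\tau\in\R$.

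Since $w_n(t)\leq w_n(\tau)\to 0$ for $t\in J$, we see from~\eqref{approx}
that $P_n\to g$ uniformly on~$J$. Therefore $g$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
With $P_{-1}:=0$, the $n$-th condition in~\eqref{defH} reads
\[
s_n<\frac{x-P_{n-1}(t)}{w_n(t)}\leq s_n+1 .
\]
Given $(x,t)$ and $s_0,\dots,s_{n-1}$, exactly one $s_n\in\Z^{d-1}$
satisfies it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
The projection of $X$ to the $t$-axis contains a half-line, so
$\dim X\geq 1$.

For $a\in\Z^{d-1}$ and rational numbers $u<v$, consider the sequences
$\s\in\Sq$ with
\begin{equation}\label{family}
s_0=a\quad\text{and}\quad\tau(\s)\leq u .
\end{equation}
Let $Y$ be the set of all points on the corresponding hairs whose height
lies in $[v,v+1]$. A point of $H(\s)\setminus\{E(\s)\}$ has height greater
than $\tau(\s)$, so $X$ is the union of these countably many sets~$Y$. It
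remains to show that $\dim Y\leq 1$.

Put $p:=b(u)$ and $q:=b(v)$, so that $1<p<q$, and for $n\geq 1$ let
\[
M_n:=\exp(p^n)\qquad\text{and}\qquad\delta_n:=w_n(v)=\exp(-q^n).
\]
If $\s$ satisfies~\eqref{family}, then $H(\s)$ contains a point of
height~$u$, and Lemma~\ref{digits} gives $1\leq s_k+1<M_n$ for
$1\leq k\leq n$. These sequences therefore give rise to at most
$M_n^{n(d-1)}$ different functions $P_n$. By~\eqref{lip}, each of them
satisfies $\|P_n'(t)\|_\infty\leq n^2M_n$.

Divide $[v,v+1]$ into at most $2/\delta_n$ intervals of length at most
$\delta_n$. For each such interval $I$ and each of the functions $P_n$ form
the set
\[
\left\{(x,t):\ t\in I,\ 0<x-P_n(t)\leq\delta_n\right\}.
\]
These sets cover $Y$, since $w_n(t)\leq\delta_n$ for $t\geq v$. In the
maximum norm each has diameter at most
$n^2M_n\delta_n+\delta_n\leq 2n^2M_n\delta_n$. For $0<\varepsilon<1$, the sum
of the $(1+\varepsilon)$-th powers of the diameters is thus at most
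\[
M_n^{n(d-1)}\,\frac{2}{\delta_n}\left(2n^2M_n\delta_n\right)^{1+\varepsilon}
\leq 8n^4\exp\bigl((nd+2)p^n-\varepsilon q^n\bigr).
\]
Since $q>p$, this tends to $0$ as $n\to\infty$. Hence
$\dim Y\leq 1+\varepsilon$ for every $\varepsilon\in(0,1)$, and so
$\dim Y\leq 1$.
\end{proof}

\section{Expansions in non-integer bases}\label{bases}

Expansions with the weights $\beta^{-n}$, where $\beta>1$ is real, go back
to R\'enyi~\cite{R}. His greedy algorithm takes at each step the largest
digit that leaves a non-negative remainder. Requiring a positive remainder
instead gives the quasi-greedy expansion; see~\cite{BK}. Variable bases are
studied in~\cite{CD,CC}. In this language, \eqref{defH} describes the
quasi-greedy expansions of the coordinates of $x$ with respect to the bases
$w_{n-1}(t)/w_n(t)$. We use the quasi-greedy version because it leads to the
closed conditions~\eqref{tail}. This is why every hair contains its
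endpoint.

By Parry's theorem~\cite{P}, a digit sequence which occurs in one base also
occurs in all larger bases. Its counterpart here is the fact that
$t\in J$ implies $[t,\infty)\subset J$. The closest precedent for
Proposition~\ref{prop3} in this area that we know of is due to de~Vries and
Komornik~\cite[Theorem~2.7]{VK}: the greedy sequences of base $\alpha$,
evaluated in a base $\beta>\alpha$, form a set of dimension
$\log\alpha/\log\beta$. The union of these sets over $\alpha<\beta$ has
measure zero, but still has full dimension. Our weights are chosen so that
the corresponding quotient
\[
\frac{\log w_n(u)}{\log w_n(v)}=\left(\frac pq\right)^n
\]
tends to $0$, however close $u<v$ are to each other.

Two ideas come from the dynamical proofs. One is to define a hair as the set
of points with a given symbol sequence~\cite{DK}; our notation and the
division into three propositions follow~\cite{BE}. The other, which
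underlies Karpi\'nska's argument~\cite{K} and those in~\cite{S,B,BE}, is
that away from the endpoint the symbols are very small compared with the
local expansion. In those papers this is deduced from estimates of orbits.
Here it is built into the weights and reduces to the inequality $p<q$.
Our hairs are different from those in~\cite{BE}, and we make no claim about
the dynamics of the quasiregular map constructed there.

\end{document}
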